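\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}

\DeclareMathOperator{\E}{\mathbb{E}}
\let\P\relax\DeclareMathOperator{\P}{\mathbb{P}}
\def\diffd{\mathrm{d}}
\def\zero{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Counting accessible paths with backsteps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give independent uniform fitnesses to the sites of the hypercube $\{0,1\}^L$,
and call a path open when the fitness increases along it. Berestycki, Brunet
and Shi showed that the expected number of open paths from a site of
fitness~$x$ to a site of fitness~$1$ at distance about $\alpha L$ has growth
rate $\sinh(1-x)^\alpha\cosh(1-x)^{1-\alpha}$. The hard half is the lower
bound, because only self-avoiding paths count. We prove it in about a page,
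for every $\alpha\in[0,1]$. A few bits are set aside to serve as a clock, and
each of the other bits may flip at most once between two ticks. Such paths
cannot intersect themselves, and the binomial theorem gives their
contribution. The same construction shows that the number of self-avoiding
paths between opposite corners is doubly exponential in~$L$.
\end{abstract}

\section{Introduction}

\subsection{Definition of the model}

The House-of-Cards model of evolutionary biology \cite{kingman,KL} can be
described as follows.
\begin{enumerate}
\item A genotype is a site of the hypercube $\{0,1\}^L$. A mutation flips one
bit, in either direction; a flip from 1 to 0 is called a backstep.
\item One site $\sigma$, the fittest, has fitness~1. The other sites have
independent fitnesses, uniform on $[0,1]$.
\item A path along the edges of the hypercube is \emph{open}, or accessible,
if each of its steps strictly increases the fitness.
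\end{enumerate}
We are interested in the open paths, of any length, that lead from
$\zero=(0,\ldots,0)$ to $\sigma$.

\subsection{Notations}

We follow the notation of \cite{BBS}.
\begin{itemize}
\item $H\ge1$ is the Hamming distance from $\zero$ to $\sigma$. By symmetry,
we take the ones of $\sigma$ to be its first $H$ bits.
\item $\Theta$ counts the open paths from $\zero$ to $\sigma$, and $a_L$
counts all the self-avoiding paths from $\zero$ to $(1,\ldots,1)$.
\item $\P^x$ and $\E^x$ refer to the model in which $\zero$ has fitness $x$.
Since $\Theta=0$ when $x=1$, we assume $0\le x<1$, and we write $t=1-x$.
\end{itemize}

\subsection{Results of previous works}

Open paths without backsteps were studied in \cite{HM,BBS0}. Berestycki,
Brunet and Shi \cite{BBS} allowed backsteps and found the growth rate of
$\E^x(\Theta)$. Their upper bound discards the self-avoidance constraint. For
their lower bound, they build self-avoiding paths one dimension at a time,
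never flipping the new bit twice in a row. The resulting recurrence is bounded
below by a second one, using an inequality between binomial coefficients. This
produces a product of truncated hyperbolic series, whose derivative is then
estimated. The argument is carried out for $H=L$ and adapted to $H<L$.

The conjecture of \cite{BBS}, that open paths exist with high probability when
their expected number grows exponentially, was proved by Martinsson \cite{M15}
for $\lim H/L\ge0.002$ and by Li \cite{Li} for $H=\lfloor\alpha L\rfloor$ with
any $\alpha\in(0,1]$. Li's proof includes another lower bound on the first
moment near the critical point. It shows that a suitably weighted random path
is self-avoiding with probability bounded below, by controlling repetitions at
several scales. Martinsson \cite{M18} has an estimate of the same kind for
Cartesian powers of graphs; see \cite{SK} for accessibility on such graphs.
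These estimates are accurate up to a constant factor, which is much more than
the growth rate requires.

\subsection{Our results}

We give new proofs of the four theorems of \cite{BBS}. The main result is
Theorem~\ref{thm2}, of which Theorem~\ref{thm1} is the case $H(L)=L$.

\begin{theorem}\label{thm1}
If $\sigma=(1,\ldots,1)$, then $[\E^x(\Theta)]^{1/L}\to\sinh(1-x)$ as
$L\to\infty$. The conclusions of Theorem~\ref{thm2} hold with the critical
point $x_1^*=1-\ln(1+\sqrt2)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $1\le H=H(L)\le L$ and $H/L\to\alpha\in[0,1]$. Then
\begin{equation}\label{main}
\lim_{L\to\infty}\big[\E^x(\Theta)\big]^{1/L}
=\sinh(1-x)^\alpha\cosh(1-x)^{1-\alpha}.
\end{equation}
The right-hand side equals $1$ at exactly one point $x^*_\alpha\in[0,1]$, and
\begin{itemize}
\item if $x>x^*_\alpha$, then $\E^x(\Theta)$ and $\P^x(\Theta\ge1)$ decay
exponentially in $L$;
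\item if $x<x^*_\alpha$, then $\E^x(\Theta)$ grows exponentially in $L$.
\end{itemize}
Moreover, $\limsup_{L\to\infty}\P(\Theta\ge1)\le x^*_\alpha$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\sigma$ be a uniformly random site. Then $\P^x(\Theta\ge1)\to0$ for
$x>x^*_{1/2}=1-\frac12\ln(2+\sqrt5)$, and
$\limsup_{L\to\infty}\P(\Theta\ge1)\le x^*_{1/2}$.

Suppose in addition that $\P^x(\Theta\ge1)\to1$ for every $x<x^*_{1/2}$ and
every deterministic sequence $H(L)$ with $H(L)/L\to1/2$. Then the same limit
holds for the random site $\sigma$, and $\P(\Theta\ge1)\to x^*_{1/2}$.
\end{theorem}
The additional hypothesis is the conjecture of \cite{BBS} at $\alpha=1/2$. It
was established in \cite{M15} and is not reproved here.

\begin{theorem}\label{thm4}
For $L\ge3$,
\begin{equation*}
\frac{\ln2}4\le\frac{\ln a_L}{2^L}\le\ln L.
\end{equation*}
In particular, $(\ln\ln a_L)/L\to\ln2$.
\end{theorem}

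The new part is the lower bound in \eqref{main}. As in \cite{BBS}, we insert
letters into a self-avoiding path, at most once per gap. The difference is that
all the letters are inserted into the gaps of \emph{one fixed short path}, and
that each gap gets its own interval of fitness values. The bits then decouple,
and no recurrence or estimate on self-intersections is needed. All values of
$H$ are treated together. This includes bounded $H$, which is allowed in the
statement of \cite{BBS} but not reached by the proof in its arXiv version,
where the truncated series tends to $\cosh$ only if $H\to\infty$.

Cutting a path into nearly geodesic pieces also appears, for a different
purpose, in the multiscale second moment argument of Kistler and Schertzer
\cite{KS}. The upper bound is not new: it is that of \cite{BBS}, and it rests
on a classical generating function (see \cite{Li,M18,KS}).

Section~\ref{given} contains the proof of Theorems \ref{thm1} and~\ref{thm2},
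Section~\ref{saw} that of Theorem~\ref{thm4}, and Section~\ref{random} that of
Theorem~\ref{thm3}. No result from the papers above is used.

\section{Proof for a given fittest site}\label{given}

\subsection{Coding of a path}

A path starting at $\zero$ is recorded as the word, in the letters
$1,\ldots,L$, of the bits that it flips. It ends at $\sigma$ exactly when the
following \emph{parity condition} holds: the letter $i$ occurs an odd number
of times if $i\le H$, and an even number of times if $i>H$.

Both bounds use the fact that $n$ independent uniform fitnesses all fall in a
given interval of length~$\delta$, in a prescribed order, with probability
$\delta^n/n!$.

\subsection{Upper bound}

\begin{lemma}\label{upper}
$\E^x(\Theta)\le L\coth(t)\,\sinh(t)^H\cosh(t)^{L-H}$.
\end{lemma}

There are $(n_1+\cdots+n_L)!/(n_1!\cdots n_L!)$ words in which each letter $i$
occurs $n_i$ times. Summing over all the words $w$ that satisfy the parity
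condition therefore gives
\begin{equation*}
G(t):=\sum_w\frac{t^{|w|}}{|w|!}
=\Big(\sum_{n\text{ odd}}\frac{t^n}{n!}\Big)^{H}
 \Big(\sum_{n\text{ even}}\frac{t^n}{n!}\Big)^{L-H}
=\sinh(t)^H\cosh(t)^{L-H}.
\end{equation*}
A path from $\zero$ to $\sigma$ with $n$ steps is open with probability
$t^{n-1}/(n-1)!$ if it is self-avoiding, and with probability $0$ otherwise.
Hence
\begin{equation*}
\E^x(\Theta)\le G'(t)=\big[H\coth(t)+(L-H)\tanh(t)\big]G(t)\le L\coth(t)\,G(t),
\end{equation*}
which is Lemma~\ref{upper}.

\subsection{Lower bound}\label{lowersec}

Let $m=\lceil\sqrt L\rceil$. We call the first $m$ bits the \emph{clock}, and
the other $L'=L-m$ bits \emph{free}. Let $H'=\max(H-m,0)$ be the number of
free bits equal to 1 in $\sigma$.

The clock always follows the same route: it switches on the bits
$m,m-1,\ldots,1$ and then, if $H<m$, switches off the bits $H+1,\ldots,m$. It
ends in agreement with $\sigma$, after passing through $k$ states, where
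$m+1\le k\le2m$. These states are distinct. Indeed, the number of ones
increases while bit~1 is off, and decreases once bit~1 is on.

\begin{lemma}\label{lower}
With $\delta=t/k$,
\begin{equation*}
\E^x(\Theta)\ge\Big(\frac\delta L\Big)^k
\bigg[\frac{(1+\delta)^k-(1-\delta)^k}2\bigg]^{H'}
\bigg[\frac{(1+\delta)^k+(1-\delta)^k}2\bigg]^{L'-H'}.
\end{equation*}
\end{lemma}

\paragraph{The paths.}
Choose sets $A_1,\ldots,A_k$ of free bits, such that the free bit $i$ lies in
an odd number of them if $i\le H$ and in an even number of them if $i>H$.
Choose also an ordering of each set. Flip the bits of $A_1$ in order, advance
the clock by one step, flip the bits of $A_2$, advance the clock, and so on,
finishing with $A_k$. This path ends at $\sigma$. For example, if $L=6$ and
$H=5$, one such path is
\begin{equation*}
\underbrace{4\,6}_{A_1}\ \mathbf{3}\
\underbrace{\vphantom{4}\quad}_{A_2}\ \mathbf{2}\
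\underbrace{6\,4\,5}_{A_3}\ \mathbf{1}\
\underbrace{4}_{A_4},
\end{equation*}
where the steps of the clock are in bold. The ordered sets can be read off the
word, so different choices give different paths.

Call \emph{leg} $j$ the $|A_j|+1$ sites visited while the clock is in its
$j$-th state. The sites of one leg are distinct, because no bit is flipped
twice within a leg. Different legs are disjoint, because their clock states
differ. So the path is self-avoiding.

\paragraph{Their contribution.}
Cut $(x,1)$ into $k$ consecutive intervals of length $\delta$. The path is
open if, for every $j$, the fitnesses on leg $j$ (leaving out $\zero$ and
$\sigma$) lie in the $j$-th interval and increase along the leg. These $k$
events are independent, since the legs are disjoint. The $j$-th one involves
at most $|A_j|+1\le L$ fitnesses, and $\delta^n/n!$ decreases with $n$, so its
probability is at least
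\begin{equation*}
\frac{\delta^{|A_j|+1}}{(|A_j|+1)!}\ge
\frac\delta L\cdot\frac{\delta^{|A_j|}}{|A_j|!}.
\end{equation*}
Summing over the $|A_j|!$ orderings of each set cancels the factorials:
\begin{equation}\label{sum}
\E^x(\Theta)\ge\Big(\frac\delta L\Big)^k
\sum_{A_1,\ldots,A_k}\delta^{|A_1|+\cdots+|A_k|}.
\end{equation}
To choose $A_1,\ldots,A_k$ is to choose, separately for each free bit, the
sets that contain it. The sum in \eqref{sum} is therefore a product over the
free bits. Each of the $H'$ bits that must end at~1 contributes
$\sum_{n\text{ odd}}\binom kn\delta^n$, and each of the other $L'-H'$
contributes $\sum_{n\text{ even}}\binom kn\delta^n$. By the binomial theorem,
these are the two brackets in Lemma~\ref{lower}, which is now proved.

\subsection{Conclusion}

Take $L$-th roots in Lemma~\ref{lower} and let $L\to\infty$. As $k\to\infty$
and $\delta=t/k$, the two brackets tend to $\sinh(t)$ and $\cosh(t)$, both of
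which are positive. As $m$ and $k$ are $O(\sqrt L)$, we have $H'/L\to\alpha$,
$L'/L\to1$ and $(\delta/L)^{k/L}\to1$. The lower bound thus tends to
\begin{equation*}
f(t):=\sinh(t)^\alpha\cosh(t)^{1-\alpha}.
\end{equation*}
The $L$-th root of the bound in Lemma~\ref{upper} has the same limit. This
proves \eqref{main}.

The function $f$ is continuous and strictly increasing on $[0,1]$ (it is
$\cosh$ when $\alpha=0$), and $f(0)\le1<\sinh(1)\le f(1)$. So $f(1-x)=1$ has
exactly one solution $x^*_\alpha\in[0,1]$. The statements on exponential decay
and growth follow from \eqref{main} and $\P^x(\Theta\ge1)\le\E^x(\Theta)$.
Finally, by bounded convergence,
\begin{equation}\label{integrate}
\P(\Theta\ge1)=\int_0^1\P^x(\Theta\ge1)\,\diffd x
\le x^*_\alpha+\int_{x^*_\alpha}^1\P^x(\Theta\ge1)\,\diffd x
\longrightarrow x^*_\alpha.
\end{equation}
This proves Theorem~\ref{thm2}. The values of $x^*_1$ and $x^*_{1/2}$ come
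from solving $\sinh(t)=1$ and $\sinh(2t)=2$, and Theorem~\ref{thm1} follows.

\section{Proof of Theorem~\ref{thm4}}\label{saw}

\paragraph{Lower bound.}
The paths of Section~\ref{lowersec} are self-avoiding whenever the route of
the clock is. We now use the first $L-1$ bits as the clock. The
$(L-1)$-hypercube has a Hamiltonian cycle, the Gray code, and the corners
$(0,\ldots,0)$ and $(1,\ldots,1)$ split it into two arcs. Let the clock follow
an arc of greatest length, so that it has $k\ge2^{L-2}+1$ states. The only
free bit may be flipped in any set of legs of odd size. Hence
$a_L\ge2^{k-1}\ge2^{2^{L-2}}$.

\paragraph{Upper bound.}
A self-avoiding path is a word of length less than $2^L$ in $L$ letters, so
$a_L\le\sum_{n<2^L}L^n\le L^{2^L}$.

\section{Proof when the fittest site is random}\label{random}

Fix $x$, and let $p_L(h)$ be the value of $\P^x(\Theta\ge1)$ when $H=h$. (The
case $h=0$ has probability $2^{-L}$, and $p_L(0)$ may be given any value in
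$[0,1]$.) Let $H_L$ be the number of heads among the first $L$ tosses in an
infinite sequence of fair coin tosses. For a uniformly random $\sigma$,
\begin{equation*}
\P^x(\Theta\ge1)=\E\big[p_L(H_L)\big].
\end{equation*}
Almost surely $H_L/L\to1/2$. If $x>x^*_{1/2}$, Theorem~\ref{thm2} applied to
each such sequence gives $p_L(H_L)\to0$ almost surely, and so
$\P^x(\Theta\ge1)\to0$ by bounded convergence. If $x<x^*_{1/2}$, the
additional hypothesis of Theorem~\ref{thm3} gives $\P^x(\Theta\ge1)\to1$ in
the same way. Integrating over $x$, as in \eqref{integrate}, yields the two
statements on $\P(\Theta\ge1)$.

\end{document}
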